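\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Comp}{Comp}

\title{Sharp limit theory of subcritical random geometric graphs\\ in high dimensions}
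\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider additive functionals of random geometric graphs on tori of growing dimension, for arbitrary norms and any limiting mean degree $\mu<1$. Under an optimal growth condition, such a functional is asymptotically normal if and only if its variance diverges. We also prove a Berry--Esseen bound whose constant depends on neither the dimension nor the norm. For $l_p$-norms, the functional central limit theorem needs no further assumption, and we identify the limit for $l_2$ and $l_\infty$. For general norms, it holds for increasing functionals and can fail otherwise. This extends a theorem of Bonnet, Hirsch, Rosen and Willhalm, which concerns the $l_\infty$-norm, a superexponentially small mean degree and a superexponentially large variance.
\end{abstract}

\section{Introduction}

Many statistics of a random geometric graph are sums over its connected components. Subgraph counts and Betti numbers of the Rips complex are of this kind. To use them on high-dimensional data, one wants to know when they are approximately Gaussian. In fixed dimension there is a well-developed theory \cite{Pen03,LNS,OT}, but its constants depend on the dimension.

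In growing dimension, central limit theorems (CLTs) were obtained for Euclidean edge counts in \cite{GT} and for $l_\infty$-clique counts in \cite{Gry}. The closest work, and to our knowledge the only one on general additive functionals, is that of Bonnet, Hirsch, Rosen and Willhalm \cite{BHRW}. Write $\mu_d$ for the mean degree and $\rho_d$ for the order of the variance. Their Theorem 2.1 gives a multivariate CLT for the $l_\infty$-norm and nonnegative functionals of exponential growth, provided that
\[
\mu_d^{1/d}\to0\qquad\text{and}\qquad\rho_d^{1/d}\to\infty .
\]
It gives a functional CLT for differences of increasing functionals. They also outline how Poisson approximation could treat slowly growing $\rho_d$. Their scalar CLT for multi-additive functionals is stated for $\rho_d\to\infty$, but its proof refers to an argument that uses $\rho_d^{1/d}\to\infty$.

We replace the two displayed conditions by $\mu_d\to\mu<1$ and $\rho_d\to\infty$, and show that the latter is necessary. We allow all norms and signed functionals. For $l_p$-norms we remove the monotonicity assumption from the functional CLT. Counterexamples show that our growth condition cannot be relaxed and that the functional CLT does not hold for all norms and all functionals at once. We do not treat slowly growing functionals at mean degree $\mu\ge1$.

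The proof has two parts. First, dependency graphs lose factors exponential in $d$, so we work instead with the point process of components and its Palm coupling. Together with the normal approximation theorem of Chen, R\"ollin and Xia \cite{CRX}, this gives dimension-free bounds. Second, the smallest contributing components need no longer dominate, and a general norm has no product structure. We use the sharp Hausdorff--Young inequality and Dvoretzky's theorem to show that only components with boundedly many vertices on cycles matter.

The comparison of high-dimensional components with branching processes goes back to Penrose \cite{Pen96}; see \cite{GL} for convex grains. For tree components, our results parallel those for Erd\H os--R\'enyi graphs \cite{Pit,Jan}.

Section \ref{s:main} contains the results and Section \ref{s:ex} gives examples. Sections \ref{s:free} and \ref{s:vol} carry out the two parts of the proof just described. Sections \ref{s:clt}--\ref{s:limit} derive the limit theorems, and Section \ref{s:counter} constructs the counterexamples.

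\section{Model and main results}\label{s:main}

\subsection{Model definition}

For each $d$, fix a norm $\|\cdot\|$ on $\R^d$ and normalize Lebesgue measure $\vol$ so that the unit ball has volume $1$. Let $W_d$ be the quotient of $\R^d$ by a full-rank lattice whose shortest nonzero vector has norm $b_d>2$, with the quotient metric. Let $\cP=\cP_d$ be a Poisson process on $W_d$ of intensity $\mu_d>0$, and put $n_d:=\mu_d\vol(W_d)$.

At \emph{time} $t\in[0,1]$, two points are adjacent if their distance is at most $t^{1/d}$. The resulting graph $\mathsf{GG}_d(t)$ on $\cP$ has mean degree $\mu_dt$. The model of \cite{BHRW} is the case of the $l_\infty$-norm and the lattice $b_d\mathbb Z^d$, with $\mu_d=(2\lambda_d)^d$.

For $x=(x_1,\dots,x_k)$, let $\cG(x;t)$ be the graph on $\{1,\dots,k\}$ that these points form at time $t$. For a connected graph $G$ with $|G|=k$ vertices, fix $x_1=0\in\R^d$ and set
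\[
P_d(G):=\vol\{(x_2,\dots,x_k):\cG(x;1)=G\},\qquad
Q_d(G):=\vol\{(x_2,\dots,x_k):\cG(x;1)\supseteq G\}.
\]
Both equal $1$ if $k=1$. Integration along a spanning tree gives $P_d\le Q_d\le1$.

\subsection{Additive functionals}

Let $\fa$ be a real function on isomorphism classes of finite graphs that is additive under disjoint unions and not identically zero. Let $\cA$ be the set of classes of connected graphs $G$ with $\fa(G)\ne0$. We put
\[
A_{d,t}:=\fa(\mathsf{GG}_d(t)),\qquad \overline A_{d,t}:=A_{d,t}-\E A_{d,t},\qquad
\rho_d:=n_d\sup_{G\in\cA}\mu_d^{|G|-1}P_d(G).
\]
With $I(\mu):=\mu-1-\log\mu$ and $I(0):=\infty$, our hypothesis is
\begin{equation}\tag{H}
b_d\to\infty,\qquad \mu_d\to\mu\in[0,1),\qquad
\sup_{G\in\cA}e^{-\kappa|G|}|\fa(G)|<\infty\ \text{ for some }0\le\kappa<I(\mu)/2 .
\end{equation}
For $\mu=0$, it admits every functional of exponential growth. We call $\fa$ \emph{increasing} if adding an edge never decreases it.

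Limiting constants are expressed through the \emph{weights}
\[
\pi(G):=\lim_{d\to\infty}n_d\mu_d^{|G|-1}P_d(G)/\rho_d\in[0,1],\qquad G\in\cA .
\]
Every subsequence has a further subsequence along which they all exist. We then write
\[
\pi_t(G):=\frac{\pi(G)\,t^{|G|-1}e^{-\mu t|G|}}{\aut(G)},\qquad
m_t:=\sum_{G\in\cA}|G|\fa(G)\pi_t(G),\qquad \chi:=\lim_{d\to\infty}\frac{\rho_d}{n_d}.
\]
By Lemma \ref{l:vol}, $\chi=\mu^j$ if the smallest tree in $\cA$ has $j$ edges, and $\chi=0$ if $\cA$ contains no tree. Finally, $d_K(X)$ is the Kolmogorov distance between $(X-\E X)/\sqrt{\Var X}$ and a standard normal variable.

\begin{theorem}[CLT for additive functionals]\label{t:main}
Assume {\rm(H)}, with arbitrary norms, and let $t\in(0,1]$.
\begin{enumerate}
\item {\bf Moment asymptotics.} We have $\Var A_{d,t}\asymp\rho_d$. If the weights exist, then
\[
\frac{\E A_{d,t}}{\rho_d}\to\sum_{G\in\cA}\fa(G)\pi_t(G),\qquad
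\frac{\Var A_{d,t}}{\rho_d}\to\sum_{G\in\cA}\fa(G)^2\pi_t(G)-\chi\mu t(1-\mu t)m_t^2 .
\]
\item {\bf CLT.} We have $d_K(A_{d,t})\to0$ if and only if $\rho_d\to\infty$. In that case, every vector $\rho_d^{-1/2}(\overline A_{d,t_i})_{i\le r}$ converges to the corresponding centered Gaussian law along any subsequence on which its covariance matrix converges. If $3\kappa<I(\mu)$, then
\[
d_K(A_{d,t})=O(\rho_d^{-1/2}).
\]
This order is exact if $\fa$ is integer-valued and $\rho_d\to\infty$.
\item {\bf Functional CLT.} Let $\rho_d\to\infty$. Suppose that the norm is $l_p$ for a fixed $p\in[1,\infty]$, or that $\fa$ is increasing. Then the processes $(\rho_d^{-1/2}\overline A_{d,t})_{t\le1}$ are tight in the Skorokhod topology, and all limit points are continuous centered Gaussian processes. In particular, they converge whenever their covariances converge on $(0,1]^2$.
\end{enumerate}
\end{theorem}

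To describe the limit, we attach a rate $\gamma_e\ge0$ to each non-edge $e$ of a connected graph $G$. For $l_\infty$, all rates are $0$. For $l_2$, let $\Psi(r)$ be the logarithm of the Gram determinant of the linearly independent vectors $x_2-x_1,\dots,x_k-x_1$, as a function of the squared distances $r=(r_e)$. Under the constraints $r_e\le1$ on edges and $r_e\ge1$ on non-edges, $\Psi$ has a unique maximizer $r^*$. We put $\gamma_e:=-\partial_e\Psi(r^*)$.

For $0<s\le t$, the random graph $G^{s,t}$ arises from $G$ by the following independent steps. Add each non-edge $e$ with probability $1-(s/t)^{\gamma_e}$. Give each vertex a Poisson$(\mu(t-s))$ number of new neighbors. Let each new neighbor be the root of a Galton--Watson tree with Poisson$(\mu t)$ offspring.

\begin{theorem}[The limit process]\label{t:limit}
Let the norm be $l_2$ or $l_\infty$. Assume {\rm(H)}, that $\rho_d\to\infty$, and that the weights exist. They exist automatically if $\mu>0$, if $\mu_d^{1/d}$ is constant, or if $\mu_d^{1/d}\to0$. Then $(\rho_d^{-1/2}\overline A_{d,t})_{t\le1}$ converges to the continuous centered Gaussian process with covariance
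\[
\sum_{G\in\cA}\pi_s(G)\,\fa(G)\,\E[\fa(G^{s,t})]-\chi\mu t(1-\mu s)\,m_sm_t,\qquad 0<s\le t\le1 .
\]
\end{theorem}

For $l_\infty$ and $\mu=0$, the covariance depends only on $s$, so the limit is a time-changed Brownian motion $B$. If moreover $\lambda_d\to0$, only graphs of the minimal size $k_0+1$ in $\cA$ have positive weight. The standardized limit is then $B_{t^{k_0}}$, as in \cite{BHRW}.\footnote{The covariance constant in the arXiv version of \cite{BHRW} contains $((k_0+1)!)^{-2}$, where we obtain $((k_0+1)!)^{-1}$. This does not affect the standardized limit.}

\subsection{Dimension-free bounds and sharpness}

The next result is not asymptotic and needs no growth condition.

\begin{theorem}[Dimension-free bounds]\label{t:free}
For every $\bar\mu\in(0,1)$ there is $c=c(\bar\mu)$ such that the following holds for every dimension, norm, torus with $b_d>2$, intensity $\mu_d\le\bar\mu$, time $t\in(0,1]$ and additive functional. Put $M_q:=\E\sum_G|\fa(G)|^q$, where $G$ runs over the components of $\mathsf{GG}_d(t)$. If $0<M_2<\infty$, then
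\[
c^{-1}M_2\le\Var A_{d,t}\le cM_2\qquad\text{and}\qquad d_K(A_{d,t})\le cM_3/M_2^{3/2}.
\]
\end{theorem}

\begin{proposition}[Counterexamples]\label{p:counter}
\leavevmode
\begin{enumerate}
\item Let $0<\mu<1$ and $\kappa\ge I(\mu)/2$, and put $\fa(G):=e^{\kappa|G|}$ for connected $G$. There are $l_\infty$-models with $b_d\to\infty$, $\mu_d\to\mu$ and $\rho_d\to\infty$ for which $d_K(A_{d,1})\not\to0$.
\item Let $\fa$ count the components isomorphic to $K_{5,400}$. There are norms such that, whenever {\rm(H)} holds and $\rho_d\to\infty$, the processes $(\rho_d^{-1/2}\overline A_{d,t})_{t\le1}$ are not tight.
\end{enumerate}
\end{proposition}

\section{Examples}\label{s:ex}

\begin{example}[Subgraph counts]
The number of copies of a fixed connected graph $H$ is increasing and grows polynomially. Hence Theorem \ref{t:main}, including the rate, applies for all norms and all $\mu<1$. Here $\rho_d\asymp n_d\mu_d^{|H|-1}Q_d(H)$.
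\end{example}

\begin{example}[Betti numbers]
The $q$th Betti number of the clique complex of $G$ is at most $|G|^{q+1}$. So, for all $\mu<1$, parts 1 and 2 apply in every norm, with the exact rate $\rho_d^{-1/2}$. Part 3 applies in every $l_p$-norm.
\end{example}

\begin{example}[Larger components can dominate]
Count the components that are triangles or paths on four vertices. Take the $l_\infty$-norm and $\lambda_d=\lambda<1/2$. Then $P_d\sim(3/4)^d$ for the triangle and $P_d\to1$ for the path. The standardized limit is $B_{t^2}$ for $\lambda<3/8$, but $B_{t^3}$ for $\lambda>3/8$.
\end{example}

\begin{example}[Dependent increments in the Euclidean norm]
Count the components isomorphic to $K_{2,4}$, for $l_2$ and $\mu=0$. If the two vertices of degree four are at squared distance $r\ge1$, Hadamard's inequality bounds the Gram determinant by $r(1-r/4)^4$. This bound is largest at $r=1$, where it is attained. So this non-edge has rate $1/3$, and the other non-edges have rate $0$. The standardized limit has covariance $s^5(s/t)^{1/3}$.
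\end{example}

\section{Proof of Theorem \ref{t:free}}\label{s:free}

By rescaling the norm, we may take $t=1$. In this section, constants depend only on $\bar\mu$ and on their indices.

A \emph{cluster} is a finite nonempty set $C\subset W_d$ that is connected at time $1$. Let $B_t(C)$ be the set of points within distance $t^{1/d}$ of $C$, and $B:=B_1$. Define measures on clusters by
\[
\int F\dd\Lambda:=\sum_{k\ge1}\frac{\mu_d^k}{k!}\int_{W_d^k}F(\{x_1,\dots,x_k\})\one\{\cG(x;1)\text{ connected}\}\dd x
\]
and $\nu(\mathrm dC):=e^{-\mu_d\vol B(C)}\Lambda(\mathrm dC)$. Write $\Comp(\cP)$ for the set of components at time $1$, and $C_x$ for the component of $x$ in $\cP\cup\{x\}$. The Mecke formula \cite[Chapter 4]{LP} gives
\begin{equation}\label{e:mecke}
\E\sum_{C\in\Comp(\cP)}F(C,\cP)=\int\E F\bigl(C,\,C\cup(\cP\setminus B(C))\bigr)\,\nu(\mathrm dC).
\end{equation}
We study $S(f):=\sum_{C\in\Comp(\cP)}f(C)$ for measurable $f$, and write $\|f\|_q$ for the norm in $L^q(\nu)$. Theorem \ref{t:free} follows from Propositions \ref{p:var} and \ref{p:be}.

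Let $Z$ be the total progeny of a Galton--Watson process with Poisson$(\bar\mu)$ offspring. Let $T_C$ be the size of the component containing $C$ in $\cP\cup C$. By breadth-first exploration, $T_C$ is stochastically dominated by a sum of $|C|$ copies of $Z$. In particular,
\begin{equation}\label{e:gw}
\E T_C^j\le|C|^j\,\E Z^j,\qquad \int1\dd\nu\le n_d,\qquad\int|C|^2\nu(\mathrm dC)\le n_d\,\E Z .
\end{equation}

\subsection{Variance bounds}

Put $h(C,D):=\one\{D\cap B(C)=\emptyset\}\,e^{\mu_d\vol(B(C)\cap B(D))}-1$. This kernel is symmetric, and the Mecke formula yields
\begin{equation}\label{e:var}
\Var S(f)=\|f\|_2^2+\iint f(C)f(D)h(C,D)\,\nu(\mathrm dC)\nu(\mathrm dD).
\end{equation}

Let $\cN(C)$ be the symmetric difference of $\Comp(\cP)$ and $\Comp(\cP\setminus B(C))$. Its members that meet $B(C)$ have intensity $\nu$. The others have intensity $(e^{-\mu_d\vol(B(D)\setminus B(C))}-e^{-\mu_d\vol B(D)})\Lambda(\mathrm dD)$. Thus $\cN(C)$ has intensity measure $|h(C,D)|\nu(\mathrm dD)$.

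Every member of $\cN(C)$ lies in a component of $\cP$ that meets $B(C)$, and every point lies in at most two members. Hence $|\cN(C)|\le2T_C$, and for increasing $w\ge0$,
\begin{equation}\label{e:schur}
\int|D|\,w(|D|)\,|h(C,D)|\,\nu(\mathrm dD)\le2\,\E\sum_{x\in\cP\cap B(C)}|C_x|\,w(|C_x|)\le2|C|\,\E[Zw(Z)].
\end{equation}

\begin{proposition}\label{p:var}
For $f\in L^2(\nu)$, we have $c^{-1}\|f\|_2^2\le\Var S(f)\le c\|f\|_2^2$.
\end{proposition}

\begin{proof}
Suppose first that $f$ vanishes on clusters of size at most $k$. Insert the bound $2|f(C)f(D)|\le f(C)^2|D|/|C|+f(D)^2|C|/|D|$ in \eqref{e:var}. By \eqref{e:schur}, the double integral converges absolutely and
\begin{equation}\label{e:large}
\bigl|\Var S(f)-\|f\|_2^2\bigr|\le2\,\E[Z\one\{Z>k\}]\,\|f\|_2^2 .
\end{equation}
The case $k=0$ is the upper bound.

For the lower bound, fix $k$ with $\E[Z\one\{Z>k\}]\le1/4$, and let $g:=f\one\{|C|\le k\}$. We test against
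\[
Y:=S(g)-\int g(C)\one\{\cP\cap B(C)=\emptyset\}\,\Lambda(\mathrm dC),
\]
which is an innovation in the sense of \cite{BMP}. By the Mecke formula, every square-integrable $F=F(\cP)$ satisfies
\[
\E[FY]=\int g(C)\,\E\bigl[(F(\cP\cup C)-F(\cP))\one\{\cP\cap B(C)=\emptyset\}\bigr]\Lambda(\mathrm dC).
\]
Taking $F=1$, $F=S(f)$ and $F=Y$ gives $\E Y=0$, $\E[S(f)Y]=\|g\|_2^2$ and
\[
\E Y^2=\|g\|_2^2+\iint g(C)g(D)\one\{D\cap B(C)\ne\emptyset\}e^{\mu_d\vol(B(C)\cap B(D))}\nu(\mathrm dC)\nu(\mathrm dD).
\]
Since $\nu\{D:D\cap B(C)\neq\emptyset\}\le|C|$, we get $\E Y^2\le(1+ke^k)\|g\|_2^2$. By Cauchy--Schwarz, $\|g\|_2^2\le c\Var S(f)$. Finally, \eqref{e:large} and the upper bound give
\[
\|f-g\|_2^2\le2\Var S(f-g)\le4\Var S(f)+c\|g\|_2^2\le c\Var S(f).\qedhere
\]
\end{proof}

\subsection{Normal approximation}

Let $R_C$ be the change of $S(f)$ when $\cP$ is replaced by $\cP\setminus B(C)$. Then $|R_C|\le\sum_{D\in\cN(C)}|f(D)|$. Write $\iota_{x,C}:=\one\{C_x\cap B(C)\ne\emptyset\}$ and
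\[
T_C':=\mu_d\int|C_x|\,\iota_{x,C}\dd x,\qquad H_C:=T_C^2+T_C' .
\]

\begin{lemma}\label{l:mixed}
For $\alpha,\beta\in\{1,2\}$ and $q:=\alpha+\beta\le3$,
\[
\int|f(C)|^\alpha\,\E[H_C|R_C|^\beta]\,\nu(\mathrm dC)\le c\|f\|_q^q .
\]
\end{lemma}

\begin{proof}
The set $\{x:\iota_{x,C}=1\}$ has volume at most $T_C$, and $T_C$ increases when a point is added. So Jensen's inequality and the Mecke formula give
\[
\E(T'_C)^j\le\E\Bigl[T_C^{j-1}\sum_{x\in\cP}|C_x|^j\iota_{x,C}\Bigr]\le\E T_C^{2j}.
\]
Thus $\E H_C^8\le c|C|^{16}$ by \eqref{e:gw}.

Next, $H_C|R_C|^\beta\le2H_C^2\sum_{D\in\cN(C)}|f(D)|^\beta$. For $w>0$, Young's inequality gives
\[
H_C^2|f(C)|^\alpha|f(D)|^\beta\le w^{-\beta/\alpha}H_C^{6}|f(C)|^q+w|f(D)|^q .
\]
Take $w=|C|^{32}/|D|$, sum over $D\in\cN(C)$, and integrate. We have $w^{-\beta/\alpha}\le H_C|C|^{-16}$ and $|\cN(C)|\le2H_C$, so the first term contributes at most $c\|f\|_q^q$. The second contributes
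\[
\int\frac{|f(D)|^q}{|D|}\int|C|^{32}|h(C,D)|\,\nu(\mathrm dC)\,\nu(\mathrm dD),
\]
which is at most $c\|f\|_q^q$ by \eqref{e:schur} and the symmetry of $h$.
\end{proof}

We use \cite[Theorem 2.1]{CRX} in the following form. Let $\E X=0$ and $\Var X=1$. Suppose that a random function $K$ satisfies $\E[Xg(X)]=\E\int g'(X+u)K(u)\dd u$ for all absolutely continuous $g$ for which the expectations exist. Then $d_K(X)\le11(r_1+\dots+r_5)$, where
\begin{gather*}
r_1^2=\Var\int_{-1}^1K(u)\dd u,\qquad r_2=\int_{-1}^1|u\,\E K(u)|\dd u,\qquad r_3=\E\int_{|u|>1}|K(u)|\dd u,\\
r_4=\int_{-1}^1\Var K(u)\dd u,\qquad r_5^2=\int_{-1}^1|u|\Var K(u)\dd u .
\end{gather*}

\begin{proposition}\label{p:be}
If $f$ is translation invariant and $0<\|f\|_3<\infty$, then $d_K(S(f))\le c\|f\|_3^3/\|f\|_2^3$.
\end{proposition}

\begin{proof}
Scale $f$ so that $X:=S(f)-\E S(f)$ has variance $1$. Then $\|f\|_2\asymp1$. Put $\ell:=\|f\|_3^3$ and $\Delta_C:=f(C)+R_C$. By \eqref{e:mecke}, $\E[Xg(X)]=\int f(C)\E[g(X+\Delta_C)-g(X)]\nu(\mathrm dC)$. So we can take
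\[
K(u):=\int f(C)\bigl(\one\{u\le\Delta_C\}-\one\{u\le0\}\bigr)\nu(\mathrm dC).
\]
Lemma \ref{l:mixed} gives $r_2+r_3\le2\int|f(C)|\,\E\Delta_C^2\,\nu(\mathrm dC)\le c\ell$.

By invariance, $\psi:=\int|f(C)|\one\{y\in B(C)\}\nu(\mathrm dC)$ does not depend on $y$. Averaging over $y$ and using \eqref{e:gw}, we get $\psi\le n_d^{-1}\int|f(C)||C|\nu(\mathrm dC)\le cn_d^{-1/2}$. H\"older's inequality gives $\|f\|_2^3\le\ell n_d^{1/2}$. Hence $\psi\le c\ell$.

Let $\nabla_x$ denote the change caused by adding the point $x$. As $R_C$ depends only on the components that meet $B(C)$,
\[
|\nabla_x\Delta_C|\le Y_{x,C}:=\bigl(|R_C(\cP)|+|R_C(\cP\cup\{x\})|\bigr)\iota_{x,C}.
\]
Also $\int|f(C)|\iota_{x,C}\,\nu(\mathrm dC)\le\psi|C_x|$. The Poincar\'e inequality $\Var F\le\mu_d\int\E(\nabla_xF)^2\dd x$ \cite[Theorem 18.7]{LP} and Cauchy--Schwarz therefore show that, for bounded measurable $g$,
\begin{equation}\label{e:poinc}
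\Var\int f(C)g(\Delta_C)\nu(\mathrm dC)\le\psi\int|f(C)|\;\mu_d\!\int\E\bigl[|C_x|\,(\nabla_xg(\Delta_C))^2\bigr]\dd x\;\nu(\mathrm dC).
\end{equation}

For $r_1$, the function $g$ is the truncation to $[-1,1]$, so $(\nabla_xg(\Delta_C))^2\le Y_{x,C}^2$. For $\Var K(u)$, this square is the indicator that $u$ lies between the two values of $\Delta_C$. Its integral against $\mathrm du$ is at most $Y_{x,C}$. Its integral against $|u|\dd u$ is at most $|f(C)|Y_{x,C}+Y_{x,C}^2$. By the definition of $T_C'$ and the Mecke formula,
\[
\mu_d\int\E\bigl[|C_x|Y_{x,C}^\beta\bigr]\dd x\le2\,\E[H_C|R_C|^\beta],\qquad\beta=1,2 .
\]
Now \eqref{e:poinc} and Lemma \ref{l:mixed} give $r_1^2+r_5^2\le c\psi\ell\le c\ell^2$ and $r_4\le c\psi\le c\ell$.
\end{proof}

\subsection{Cumulant bounds}

For later use, we record a bound from the classical Mayer expansion.

\begin{lemma}\label{l:cum}
Let $\cS$ be a set of clusters of size at most $k$, and $\psi_\cS:=\sup_y\nu\{C\in\cS:y\in B(C)\}$. The $m$th factorial cumulant of $S(\one_\cS)$ has modulus at most $e^{c_mk}\psi_\cS^{m-1}\nu(\cS)$. If $|f|\le\one_\cS$, the $m$th cumulant of $S(f)$ has modulus at most $e^{c_mk}\|f\|_1$.
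\end{lemma}

\begin{proof}
Put $u_{\{i,j\}}:=h(C_i,C_j)$, and for $|J|\ge3$ put
\[
u_J:=\exp\Bigl((-1)^{|J|}\mu_d\vol\bigcap_{j\in J}B(C_j)\Bigr)-1 .
\]
By the Mecke formula and inclusion--exclusion, the $m$th factorial moment measure of $\Comp(\cP)$ has density $\prod_{J}(1+u_J)$ with respect to $\nu^{m}$. Here $J$ runs over the subsets of $\{1,\dots,m\}$ with $|J|\ge2$. So the factorial cumulant density is the sum of $\prod_{J\in\mathcal H}u_J$ over the connected hypergraphs $\mathcal H$ on $\{1,\dots,m\}$.

On $\cS^m$ we have $|u_J|\le e^k\int\prod_{j\in J}\one\{y\in B(C_j)\}\dd y$, with the extra term $\one\{C_i\cap B(C_j)\ne\emptyset\}$ if $J=\{i,j\}$. Integrating $|u_J|$ over $r<|J|$ of its variables thus gives at most $2ke^k\psi_\cS^r$. Order $\mathcal H$ so that each hyperedge meets the union of $\{1\}$ and the earlier ones. Then integrate out the new variables of each hyperedge, in reverse order. For fixed $C_1$, the modulus of the factorial cumulant density has integral at most $e^{c_mk}\psi_\cS^{m-1}$. This proves the first claim.

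The $m$th cumulant of $S(f)$ is the sum, over partitions $\{J_1,\dots,J_r\}$ of $\{1,\dots,m\}$, of the integrals of $\prod_if(C_i)^{|J_i|}$ against the $r$th factorial cumulant measure. Since $\psi_\cS\le\mu_d\le1$, the second claim follows.
\end{proof}

\section{Volume estimates in high dimensions}\label{s:vol}

From now on $b_d\to\infty$, and $d$ is taken sufficiently large. Constants never depend on $d$. A connected configuration of boundedly many points in $W_d$ then lifts isometrically to $\R^d$. Let $\phi$ be the indicator of the unit ball. It is a probability density, and $\phi*\phi(z)$ is the volume shared by the unit balls around $0$ and $z$.

\begin{lemma}[Convolutions]\label{l:conv}
Let $m\ge3$. On $\R^d$, and on $W_d$ if $b_d>2m$,
\[
\|\phi^{*m}\|_\infty\le(e/m)^{d/2},\qquad\int(\phi*\phi)^m\le(e/m)^{d/2}.
\]
Consequently, $\E[\phi*\phi(\xi_d)]\to0$ for random points $\xi_d$ with densities bounded by $e^{O(d)}$.
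\end{lemma}

\begin{proof}
After a linear change of variables, $\vol$ is the usual Lebesgue measure. Let $m':=m/(m-1)$. The sharp Hausdorff--Young inequality \cite{Bec} states that $\|\hat g\|_m\le a^d\|g\|_{m'}$, where $a^{2m}=(m')^{m-1}/m\le e/m$. Hence $\|\phi^{*m}\|_\infty\le\|\hat\phi\|_m^m\le a^{md}$. Also $\|\phi*\phi\|_m\le a^d\|\hat\phi^2\|_{m'}\le a^d$, because $|\hat\phi|\le1$ and $\|\hat\phi\|_2=1$. If $b_d>2m$, the supports embed in the torus.

For a density bounded by $c^d$, we get $\E[\phi*\phi(\xi_d)]\le(c^2e/m)^{d/(2m)}$. Choose $m>c^2e$.
\end{proof}

The \emph{pieces} of a connected graph are the components with more than one vertex that remain when all bridges are deleted. They are disjoint induced subgraphs, and they cover exactly the vertices that lie on cycles.

\begin{lemma}[Volumes of graphs]\label{l:vol}
Let $G$ be connected.
\begin{enumerate}
\item There is $\delta=\delta(G)>0$ with $P_d(G)\ge\delta^d$ for large $d$.
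\item If $H_1,\dots,H_r$ are the pieces of $G$, then $P_d(G)\le\prod_iP_d(H_i)$, and the ratio of the two sides tends to $1$.
\item If $G$ has a cycle, then $Q_d(G)\le(e/3)^{d/2}$. For each $\varepsilon>0$ there is $N$ such that $Q_d(G)\le\varepsilon^d$ for all $G$ with more than $N$ vertices on cycles. For large $d$, uniformly in $G$, the same holds with $Q_d$ computed on $W_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $k=|G|$. The identity plus a small positive multiple of the adjacency matrix of $G$ is a Gram matrix. It describes Euclidean points for which all edges of $G$ are strictly shorter than all non-edges. By Dvoretzky's theorem \cite{Dvo}, every normed space of large enough dimension contains an almost isometric copy of Euclidean $\R^k$. So there are $\eta=\eta(G)>0$ and points whose distances are at most $1-2\eta$ on edges and exceed $1+2\eta$ on non-edges. Moving $x_2,\dots,x_k$ by at most $\eta$ gives $P_d(G)\ge\eta^{d(k-1)}$.

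2. Let $G$ consist of $G_1$, $G_2$ and a bridge $uv$. By induction, it suffices to compare $P_d(G)$ with $P_d(G_1)P_d(G_2)$. Take independent uniform configurations $X,X'$ with graphs $G_1,G_2$ and $X_u=X'_v=0$. Shift $X'$ by an independent uniform point of the unit ball. The ratio is the probability that no edge other than $uv$ joins the two parts. A pair $(i,j)\ne(u,v)$ is joined with probability $\E[\phi*\phi(X_i-X'_j)]$. Integration along a spanning tree and part 1 show that
\begin{equation}\label{e:dens}
X_i-X_{i'}\text{ has density at most }1/P_d(G_1)=e^{O(d)}\qquad(i\ne i'),
\end{equation}
and likewise for $X'$. So these probabilities tend to $0$ by Lemma \ref{l:conv}.

3. By translation invariance, $Q_d$ is multiplicative over the blocks of $G$. Also $Q_d(G)\le Q_d(H)$ for connected subgraphs $H$. A cycle of length $l\ge m$ has $Q_d=\phi^{*l}(0)\le\|\phi^{*m}\|_\infty\le(e/m)^{d/2}$. A subdivision of $K_{2,m}$ with path lengths $l_i\ge2$ has
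\[
Q_d=\int\prod_{i\le m}\phi^{*l_i}\le\prod_{i\le m}\|\phi^{*l_i}\|_m\le\|\phi*\phi\|_m^m\le(e/m)^{d/2}.
\]
Every sufficiently large $2$-connected graph contains one of these two subgraphs \cite[Proposition 9.4.2]{Die}. So, for large $N$, either $G$ contains one of them, or $G$ has $m$ blocks with cycles. In the second case $Q_d(G)\le(e/3)^{md/2}$. Take $m$ large.
\end{proof}

For the functional CLT we must also control configurations that form a given graph at \emph{some} time. Put $P_d^*(G):=\vol\{(x_2,\dots,x_k):\cG(x;t)=G\text{ for some }t\le1\}$.

\begin{lemma}[$l_p$-norms]\label{l:lp}
For fixed $p\in[1,\infty]$ and connected $G$, we have $P_d^*(G)=O(P_d(G))$. For $p=\infty$, moreover, $P_d(G)\sim Q_d(G)=Q_1(G)^d$.
\end{lemma}

\begin{proof}
The case $p=\infty$ is the basic observation of \cite{BHRW}. We have $Q_d=Q_1^d$. For a non-edge $e$, placing its ends near $\pm0.6$ and all other points near $0$ shows that $Q_1(G+e)<Q_1(G)$. So $Q_d(G)-P_d(G)\le\sum_eQ_1(G+e)^d=o(Q_d(G))$, while $P_d^*\le Q_d$.

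Let $p<\infty$. If $G$ is complete, then $P^*_d=P_d$. Otherwise, let $u(x)$ be the maximum of $\|x_i-x_j\|_p^p$ over the edges, and $v(x)$ its minimum over the non-edges. With $|\cdot|$ denoting ordinary Lebesgue measure, we must compare $U^*:=\{u\le1,\ u<v\}$ with $U:=\{u\le1<v\}$. By scaling, the part of $U^*$ with $u\le1-1/d$ has proportion at most $e^{-1/p}$. Hence $|U^*|\le c|U'|$ for $U':=\{u\le1,\ v>1-1/d\}$.

Fix $D$ such that $u<v$ for some configuration in $l_p^D$; this is possible by Lemma \ref{l:vol}. Split $x=(x',x'')$, where $x''$ consists of the last $D$ coordinates of each point. The set $U'$ is invariant under permutations of the $d$ coordinates, and $\sum_i\|x_i\|_p^p\le c$ on it. By Markov's inequality, at least half of $U'$ satisfies $\sum_i\|x''_i\|_p^p\le c/d$. So, for a suitable $c'$,
\[
|U'|\le c\,d^{-D(k-1)/p}|U''|,\qquad U'':=\{x':u(x')\le1,\ v(x')>1-c'/d\}.
\]
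For a large constant $L$, the set $O:=\{x'':u(x'')\le L,\ v(x'')>L+c'\}$ has positive measure. Moreover,
\[
U''\times d^{-1/p}O\subseteq\{u\le1+L/d<v\}=(1+L/d)^{1/p}U .
\]
Thus $d^{-D(k-1)/p}|U''|\,|O|\le e^{Lk/p}|U|$, which completes the proof.
\end{proof}

Let $\cS_{k,t}$ be the set of clusters of size $k$ whose graph at time $t$ has a component in $\cA$. Put $\cS_k:=\bigcup_{t\le1}\cS_{k,t}$. The following is the central estimate.

\begin{proposition}[Contributing clusters]\label{p:tail}
Assume {\rm(H)} and let $0<\theta<I(\mu)$. For large $d$,
\[
\nu(\cS_{k,t})\le c\rho_de^{-\theta k}\qquad\text{for all }k\ge1\text{ and }t\in[0,1].
\]
If the norm is $l_p$ or $\fa$ is increasing, the same bound holds for $\nu(\cS_k)$. Moreover, there is a finite $\cF\subseteq\cA$ with $\rho_d\sim\max_{G\in\cF}n_d\mu_d^{|G|-1}P_d(G)$.
\end{proposition}

\begin{proof}
Fix $\theta<\theta'<I(\mu)$ and put $\beta_k:=n_d\mu_d^{k-1}e^{(1-\mu_d)k}$. Since $\mu_de^{1-\mu_d}=e^{-I(\mu_d)}\le e^{-\theta'}$,
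\begin{equation}\label{e:beta}
\beta_kP_d(G)\le c_G\,\rho_de^{-\theta'k}\qquad\text{for }G\in\cA\text{ and }k\ge|G|.
\end{equation}
Let $G_0$ be a graph in $\cA$ with the fewest vertices. We may assume $k\ge|G_0|$. Choose successively $\delta\in(0,1)$ with $P_d(G_0)\ge\delta^d$, then $L$ with $e^{-(\theta'-\theta)L}\le\delta$, then $\varepsilon:=\delta e^{-L}$, and then $N$ as in Lemma \ref{l:vol}.

The \emph{type} of a graph is the multiset of isomorphism classes of its pieces. Graphs with at most $N$ vertices on cycles have finitely many types. Let $\cF$ consist of $G_0$ and of a smallest member of $\cA$ of each such type that occurs in $\cA$. By Lemma \ref{l:vol}, for each $G\in\cA$ there is $G'\in\cF$ with $|G'|\le|G|$ and $P_d(G)\le(1+o(1))P_d(G')$, uniformly in $G$. This proves the last claim.

We now distinguish four kinds of clusters. The second to fourth have $k\le Ld$. For these we use Cayley's formula, the bound $k^{k-2}/k!\le e^k$, and
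\begin{equation}\label{e:eps}
n_d\mu_d^{k-1}e^k\varepsilon^d\le\beta_kP_d(G_0).
\end{equation}

\emph{Large clusters.} Let $k>Ld$. If a branching process has at least $k$ individuals, the first $k-1$ of them have at least $k-1$ children. Chernoff's bound gives $\nu\{|C|=k\}\le n_de^{-I(\mu_d)(k-1)}\le\beta_k$. By \eqref{e:beta}, this is at most $c\rho_d\delta^{-d}e^{-\theta'k}\le c\rho_de^{-\theta k}$.

\emph{More than $N$ vertices on cycles at time $1$.} Take a spanning tree. Every vertex on a cycle lies on a fundamental cycle. So at most $N+1$ further edges already put more than $N$ vertices on cycles. There are at most $k^{k-2}k^{2N+2}$ such labeled graphs. By Lemma \ref{l:vol} and \eqref{e:eps}, these clusters have $\Lambda$-measure at most $k^{2N+2}\beta_kP_d(G_0)$.

\emph{Large overlaps.} Fix $m\ge4e/\varepsilon^2$, and suppose that $\phi*\phi(x_i-x_j)>2^{-d/m}$ for some $i\ne j$. By Lemma \ref{l:conv}, this confines $x_i-x_j$ to a set of volume at most $\varepsilon^d$. When we integrate along a spanning tree, $x_i-x_j$ has density at most $1$. So these clusters have $\Lambda$-measure at most $k^2\beta_kP_d(G_0)$.

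\emph{The remaining clusters in $\cS_{k,t}$.} Here $\vol B(C)\ge k-k^22^{-d/m}\ge k-1$. Thus $\nu\le e^{1-\mu_dk}\Lambda$ on this set. At time $t$, the cluster has a component in $\cA$ with at most $N$ vertices on cycles. Its pieces $H_1,\dots,H_r$ are those of some $G\in\cF$ with $|G|\le k$. There are at most $k^N$ ways to assign labels to their vertices. Extend spanning trees of the pieces to a spanning tree of the cluster, and integrate along the edges outside the pieces. For given labels and tree, the volume is at most
\[
\vol(W_d)\prod_it^{|H_i|-1}P_d(H_i)\le2\vol(W_d)P_d(G),
\]
by Lemma \ref{l:vol}. So each $G$ contributes at most $ck^N\beta_kP_d(G)$ to $\nu(\cS_{k,t})$.

Adding the last three bounds and applying \eqref{e:beta} proves the first claim.

For $\cS_k$, only the last step changes: the product becomes $\prod_iP_d^*(H_i)$. For $l_p$-norms this is $O(P_d(G))$ by Lemma \ref{l:lp}. If instead $\fa$ is increasing and vanishes on the single vertex $K_1$, then $\fa\ge0$ and $\cS_k=\cS_{k,1}$. If $\fa(K_1)\ne0$, then $\cS_k=\cS_{k,0}$.
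\end{proof}

\section{Proof of Theorem \ref{t:main}, parts 1 and 2}\label{s:clt}

Fix $2\kappa<\theta<I(\mu)$. Let $f_t(C)$ be the value of $\fa$ on the graph that the cluster $C$ forms at time $t$. Then $A_{d,t}=S(f_t)$. Moreover, $|f_t|$ is bounded by the function $\bar f_t$ that equals $cke^{\kappa k}$ on $\cS_{k,t}$, $k\ge1$, and vanishes elsewhere. Proposition \ref{p:tail} gives
\begin{equation}\label{e:trunc}
\int_{|C|>k}|C|\,\bar f_t(C)^2\,\nu(\mathrm dC)\le\varepsilon_k\rho_d,\qquad\text{where }\varepsilon_0<\infty\text{ and }\varepsilon_k\to0 .
\end{equation}
By Proposition \ref{p:var}, discarding the components of size above $k$, either at time $t$ or at time $1$, therefore changes $A_{d,t}$ by a variable with mean and variance $O(\varepsilon_k\rho_d)$.

\subsection{Expectation and covariance asymptotics}

Let $N_t(G)$ be the number of components isomorphic to $G$ at time $t$. Let $N_{s,t}(G,G')$ be the number of $G$-components at time $s$ that lie in a $G'$-component at time $t$.

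\begin{lemma}\label{l:mom}
For connected $G,G'$ and $0<s\le t\le1$,
\begin{gather*}
\E N_t(G)\sim n_d(\mu_dt)^{|G|-1}e^{-\mu t|G|}P_d(G)/\aut(G),\\
\Cov[N_s(G),N_t(G')]=\E N_{s,t}(G,G')-\frac{\E N_s(G)\,\E N_t(G')}{n_d}\bigl(\mu t(1-\mu s)|G||G'|+o(1)\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
For a uniform configuration $X$ with $\cG(X;t)=G$, Lemma \ref{l:conv} and \eqref{e:dens} show that $\vol B_t(X)\to t|G|$ in probability. With the Mecke formula, this gives the first claim. It also shows that the shape of a typical $G$-component, whose density is proportional to $e^{-\mu_d\vol B_t(X)}$, is asymptotically uniform in total variation.

A component at time $s$ is either contained in a given component at time $t$ or disjoint from it. Let $X,X'$ be independent typical shapes for $(G,s)$ and $(G',t)$. By the Mecke formula, the covariance equals
\[
\E N_{s,t}(G,G')+\frac{\E N_s(G)\,\E N_t(G')}{\vol(W_d)}\;\E\int\bigl(\one\{z\notin V\}e^{u(z)}-1\bigr)\dd z,
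\]
where $V:=\bigcup_{i,j}B_t(X_i-X'_j)$ and $u(z):=\mu_d\vol(B_s(X)\cap B_t(X'+z))$.

The integrand is $u-\one_V+O(u^2+u\one_V)$. Since $\int u^2\le c\,\phi^{*4}(0)\to0$ and $\vol V\le|G||G'|$, the error integrates to $o(1)$. Next, $\int u=\mu_d\vol B_s(X)\vol B_t(X')\to\mu st|G||G'|$ in probability. The differences of the centers of the balls in $V$ have densities bounded by $e^{O(d)}$. So $\vol V\to t|G||G'|$ in probability, by Lemma \ref{l:conv}. Both quantities are bounded, and $\vol(W_d)=n_d/\mu_d$.
\end{proof}

\begin{proof}[Proof of part 1]
Proposition \ref{p:var} and \eqref{e:trunc} give $\Var A_{d,t}=O(\rho_d)$. Theorem \ref{t:free}, Lemma \ref{l:mom} and Proposition \ref{p:tail} give
\[
\Var A_{d,t}\ge c^{-1}\sum_{G\in\cF}\fa(G)^2\,\E N_t(G)\asymp\rho_d .
\]
For the sum over components of bounded size, the two limits follow from Lemma \ref{l:mom}, because $N_{t,t}(G,G')=\one\{G\cong G'\}N_t(G)$. By Fatou's lemma and \eqref{e:trunc}, the limiting series converge absolutely. By \eqref{e:trunc}, the truncation can be removed.
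\end{proof}

\subsection{CLT}

\begin{proof}[Proof of part 2]
Let $\rho_d\to\infty$, and let $f$ be a linear combination of the $f_{t_i}$. The function $g:=f\one\{|C|\le k\}$ is bounded, with $\|g\|_1=O(\rho_d)$. By Lemma \ref{l:cum}, all cumulants of $\rho_d^{-1/2}S(g)$ of order at least $3$ tend to $0$. Letting $k\to\infty$ by means of \eqref{e:trunc}, we find for each real $\xi$ that
\[
\E\exp\bigl(i\xi\rho_d^{-1/2}(S(f)-\E S(f))\bigr)-\exp\bigl(-\xi^2\Var S(f)/(2\rho_d)\bigr)\to0 .
\]
This proves the scalar and the multivariate CLT.

Conversely, let $\rho_d$ be bounded along a subsequence. Along it, $\cS:=\bigcup_{j\le k}\cS_{j,t}$ satisfies $\nu(\cS)\le c'$, with $c'$ independent of $k$. By invariance, $\psi_\cS\le k\nu(\cS)/\vol(W_d)$, which tends to $0$ since $\vol(W_d)\ge(b_d/2)^d$. By Lemma \ref{l:cum}, all limit points of $S(\one_\cS)$ are Poisson with mean at most $c'$. Hence
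\[
\liminf\P(A_{d,t}=0)\ge e^{-c'}-c\sum_{j>k}e^{-\theta j},
\]
which is positive for large $k$. As $d_K$ is at least half the mass of any atom, $d_K(A_{d,t})\not\to0$.

If $3\kappa<I(\mu)$, take $\theta>3\kappa$. Then $\|f_t\|_3^3=O(\rho_d)$, and Proposition \ref{p:be} gives the rate. If $\fa$ is integer-valued and $\rho_d\to\infty$, Chebyshev's inequality yields an atom of mass at least $c^{-1}\rho_d^{-1/2}$.
\end{proof}

\section{Proof of part 3 of Theorem \ref{t:main} -- Functional CLT}\label{s:fclt}

As in \cite{BHRW}, we combine fourth moments on long intervals with monotonicity on short ones. Here the monotone parts come from the paths $t\mapsto f_t(C)$, so $\fa$ itself need not be decomposed.

\begin{lemma}[Chaining]\label{l:chain}
Let $g_t$, $t\in[0,1]$, be functions supported on clusters of size at most $k$. Assume that they are increasing and right-continuous in $t$, with $g_0=0$ and $g_1\le1$. Assume also that $\int(g_t-g_s)\dd\nu\le M(F(t)-F(s))$ for $s\le t$, where $F$ is an increasing homeomorphism of $[0,1]$. Then $X_t:=S(g_t)-\E S(g_t)$ satisfies $\E\sup_t|X_t|\le ck\sqrt M$. If $j\ge0$ is an integer with $2^{-j}M\ge e^{c_4k}$, then also
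\[
\E\sup_{|F(t)-F(s)|\le2^{-j}}|X_t-X_s|\le c\,2^{-j/4}\sqrt M+4e^{c_4k}.
\]
\end{lemma}

\begin{proof}
After a time change, $F(t)=t$. Put $\delta_i:=2^{-i}M$, and let $\xi_i$ be the largest modulus of an increment of $X$ over a dyadic interval of length $2^{-i}$. Proposition \ref{p:var} and Lemma \ref{l:cum} give
\[
\E\xi_i^2\le c\,2^i\delta_i,\qquad\E\xi_i^4\le2^i(c\delta_i^2+e^{c_4k}\delta_i).
\]
So $\E\xi_i\le c\sqrt M$ always, and $\E\xi_i\le c2^{-i/4}\sqrt M$ if $\delta_i\ge e^{c_4k}$. By monotonicity, within a dyadic interval of level $J$ the process $X$ stays within $\xi_J+\delta_J$ of its initial value. Hence, for $j\le J$,
\[
\sup_{|t-s|\le2^{-j}}|X_t-X_s|\le4\sum_{i=j}^J\xi_i+2\delta_J .
\]
For the first claim, take $j=0$ and the least $J\ge0$ with $\delta_J\le1$. Then $\delta_J\le\sqrt M$, and at most $ck$ levels $i\le J$ have $\delta_i<e^{c_4k}$. For the second claim, take the largest $J$ with $\delta_J\ge e^{c_4k}$.
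\end{proof}

\begin{lemma}[Jump times]\label{l:jump}
Under the assumptions of part 3, for fixed $k$, large $d$ and all $0\le s<t\le1$,
\[
\nu\{C\in\cS_k: f_\cdot(C)\text{ jumps in }(s,t]\}\le c(k)\,\rho_d\sqrt{t-s}.
\]
\end{lemma}

\begin{proof}
We prove the bounds $c(k)\rho_d(t-s)/t$ and $c(k)\rho_dt$, and take their geometric mean. For $j\le k$, let $E_j\subset(\R^d)^{j-1}$ be the set of labeled shapes of clusters in $\cS_j$, with $x_1=0$. It is star-shaped about the origin. By Proposition \ref{p:tail}, $\Lambda(\cS_j)\le e^j\nu(\cS_j)=O(\rho_d)$.

Fix a pair of labels, and let $E(t)\subseteq E_k$ be the set where this pair is adjacent at time $t$. Then $(s/t)^{1/d}E(t)\subseteq E(s)$. Hence $\vol(E(t)\setminus E(s))\le(1-(s/t)^{k-1})\vol E_k$. A jump requires a new edge, so summing over pairs gives the first bound.

If $\fa(K_1)\ne0$, then $\rho_d=n_d$. The second bound then holds because the expected number of edges at time $t$ is at most $n_dt$. Otherwise, a jump by time $t$ requires $j\ge2$ points of $C$ that form a graph in $\cA$ at some time up to $t$. Their shape lies in $t^{1/d}E_j$. Integrating out the other points along a forest gives the bound $c(k)\sum_{j=2}^kt^{j-1}\Lambda(\cS_j)\le c(k)\rho_dt$.
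\end{proof}

\begin{proof}[Proof of part 3]
For $C\in\cS_k$, the path $t\mapsto f_t(C)$ has at most $k^2$ jumps. So its total variation is at most $V_k:=ck^3e^{\kappa k}$. Separating upward and downward jumps, we write
\[
f_t=f_0+\sum_{k\ge1}V_k\,(g^{k,+}_t-g^{k,-}_t),
\]
where $g^{k,\pm}$ is supported on $\cS_k$, increasing and right-continuous, with $g_0^{k,\pm}=0$ and $g_1^{k,\pm}\le1$. Each function $w(t):=\int g_t^{k,\pm}\dd\nu$ is continuous, since a prescribed distance occurs only on a null set.

Apply Lemma \ref{l:chain} with $M=2w(1)$ and $F(t)=(w(t)+w(1)t)/M$, ignoring terms with $w(1)=0$. The centered terms with $k>k'$ then have total expected supremum at most
\[
c\sum_{k>k'}kV_k\sqrt{\nu(\cS_k)}\le c\sqrt{\rho_d}\sum_{k>k'}k^4e^{(\kappa-\theta/2)k}.
\]
The last sum tends to $0$ as $k'\to\infty$.

For fixed $k$, apply the lemma instead with $M=w(1)+\rho_d\asymp\rho_d$ and $F(t)=(w(t)+\rho_dt)/M$. By Lemma \ref{l:jump}, these functions $F$ are equicontinuous in $d$. Since $\rho_d\to\infty$, we conclude that
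\[
\lim_{\delta\downarrow0}\limsup_{d\to\infty}\rho_d^{-1/2}\,\E\sup_{|t-s|\le\delta}|\overline A_{d,t}-\overline A_{d,s}|=0 .
\]
Together with $\Var A_{d,0}=O(\rho_d)$, this gives tightness and continuity of all limit points. Part 2 identifies them as Gaussian.
\end{proof}

\section{Proof of Theorem \ref{t:limit}}\label{s:limit}

\begin{lemma}\label{l:laplace}
Let the norm be $l_2$ or $l_\infty$, and let $G$ be connected. Then $P_d(G)\sim c\,d^{\alpha}q^d$ for constants $c,q>0$ and $\alpha\in\R$ depending on $G$. Let $0<s\le t\le1$, and let $X$ be a uniform configuration with $\cG(X;s)=G$. As $d\to\infty$, the non-edges $e$ of $G$ are absent from $\cG(X;t)$ independently, with probabilities $(s/t)^{\gamma_e}$.
\end{lemma}

\begin{proof}
For $l_\infty$, use Lemma \ref{l:lp}. The configurations that gain an edge have volume at most $Q_d(G)-P_d(G)=o(P_d(G))$.

For $l_2$, let $k=|G|$. The squared distances $r$ are linear coordinates on the space of Gram matrices. By the Wishart formula,
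\[
P_d(G)=a_{d,k}\int e^{(d-k)\Psi(r)/2}\dd r,
\]
where $a_{d,k}$ does not depend on $G$. The integral runs over the bounded convex set of positive definite matrices with $r_e\le1$ on edges and $r_e\ge1$ on non-edges. This set has interior points, and $\Psi$ is strongly concave on it. Define $\gamma_e=-\partial_e\Psi(r^*)$ for edges as well. Optimality shows that $\gamma_e\le0$ on edges, $\gamma_e\ge0$ on non-edges, and $\gamma_e=0$ unless $r_e^*=1$. Thus
\[
\Psi(r)-\Psi(r^*)\le-\sum_e|\gamma_e|\,|r_e-r^*_e|-c\,|r-r^*|^2 .
\]

Substitute $r_e=1+2y_e/d$ if $\gamma_e\neq0$, and $r_e=r_e^*+y_e/\sqrt d$ otherwise. The integrand, divided by its maximum, converges to $\exp(-\sum_e\gamma_ey_e)$ times a nondegenerate Gaussian factor in the second group of variables. The last display allows dominated convergence. So the integral is asymptotic to an expression $c\,d^\alpha q^d$. Taking for $G$ a tree, where $P_d(G)\to1$, shows the same for $a_{d,k}$. This proves the first claim.

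By scaling, the non-edge $e$ is absent at time $t$ if and only if $r_e^{d/2}>t/s$. If $\gamma_e>0$, then $r_e^{d/2}$ converges in law to $e^{y_e}$, where the $y_e$ are independent exponential variables of rates $\gamma_e$. If $\gamma_e=0$, then $r_e^{d/2}\to\infty$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}]
In each of the three listed cases, Lemma \ref{l:laplace} shows that any two of the sequences $\mu_d^{|G|-1}P_d(G)$ have a ratio that converges in $[0,\infty]$. So the weights exist, by the last claim of Proposition \ref{p:tail}.

By Theorem \ref{t:main}, it remains to compute the covariance for $s<t$. We claim that
\begin{equation}\label{e:trans}
\E N_{s,t}(G,G')/\E N_s(G)\to\P(G^{s,t}\cong G').
\end{equation}
The ratio is the probability that a typical $G$-component $X$ at time $s$ lies in a $G'$-component of $X\cup(\cP\setminus B_s(X))$ at time $t$. The shape $X$ is asymptotically uniform, so Lemma \ref{l:laplace} describes the new edges inside $X$.

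For the new vertices, run a branching random walk. Each $y\in X$ has Poisson offspring of intensity $\mu_d$ on $B_t(y)\setminus B_s(y)$, and each later point $y$ has such offspring on $B_t(y)$. The genealogical forest is independent of $X$. Its law converges to that of the almost surely finite forest in $G^{s,t}$. The true component is obtained by discarding children that fall into $B_s(X)$ or into a previously explored ball.

Nothing is discarded, and no extra edge meets a new vertex, unless a child of some $y$ falls within distance $1$ of an earlier point $z\ne y$. Given the forest, each such event has probability at most $(t-s)^{-1}\E[\phi*\phi(y-z)]$. The density of $y-z$ is bounded by $e^{O(d)}$, so this tends to $0$ by Lemma \ref{l:conv}. This proves \eqref{e:trans}.

Now Lemma \ref{l:mom} gives the covariance for components of bounded size. Moreover,
\[
\sum_{G,G'}|\fa(G)\fa(G')|\,\E N_{s,t}(G,G')\le\int\bar f_s\bar f_t\dd\nu=O(\rho_d).
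\]
So the limiting series converges absolutely by Fatou's lemma, and \eqref{e:trunc} removes the truncation.
\end{proof}

\section{Proof of Proposition \ref{p:counter}}\label{s:counter}

\begin{proof}[Proof of part 1]
Take the cubical torus with $b_d=d$, and $\mu_d=\mu+1/d$. Then $\rho_d=n_d\to\infty$ and $\log n_d=O(d\log d)$. With high probability, $|\cP|\le2n_d$ and all components have size $O(\log n_d)$, by the Chernoff bound in the proof of Proposition \ref{p:tail}. In that case $A_{d,1}\le e^{O(d\log d)}$.

Let $k=d^3$. When we integrate along a tree on $k$ vertices, each non-edge is present with probability at most $\|\phi^{*3}\|_\infty\le(e/3)^{d/2}$. So the expected number of tree components of size $k$ is at least
\[
n_d\mu_d^{k-1}e^{-\mu_dk}\frac{k^{k-2}}{k!}\bigl(1-k^2(e/3)^{d/2}\bigr)\ge k^{-3}e^{-I(\mu_d)k}.
\]
We have $2\kappa-I(\mu_d)\ge c/d$ with $c>0$. Theorem \ref{t:free} therefore gives $\Var A_{d,1}\ge e^{cd^2/2}$ for large $d$. Hence $A_{d,1}/\sqrt{\Var A_{d,1}}\to0$ in probability, which rules out a normal limit after centering.
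\end{proof}

\begin{proof}[Proof of part 2]
Put $\delta:=d^{-2}$ and $q:=(1+\delta)/(1-\delta)$. On $\R^{d-2}\times\R^2$, use the norm
\[
\|(x',x'')\|:=\max(\|x'\|_2,\|x''\|_*),\qquad\|(u,v)\|_*:=\max\bigl(|u|,|v|,q|u+v|/2\bigr).
\]
Let $G=K_{5,m}$ with $m=400$. Call its five vertices of degree $m$ hubs, and the others leaves.

We first bound $P_d(G)$ from below. The five points
\[
(1,-1),\quad(1,\delta),\quad(-\delta,1),\quad(-1,\delta),\quad(-\delta,-1)
\]
have $\|\cdot\|_*$-norm $1$ and mutual distances at least $1+\delta$. Shrink them by the factor $1-\delta/2$. In the plane, put the hubs within $\delta/100$ of these points and the leaves within $\delta/100$ of $0$. In the Euclidean factor, put the hubs within $0.1$ of the first hub and the leaves within $0.9$ of it. Independent uniform leaves are then at distance $0.9\sqrt2+o(1)>1$ from each other, with high probability. Hence
\[
P_d(G)\ge\tfrac12(\delta/100)^{2(m+4)}\,(10^{-4}\,0.9^m)^{d-2}.
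\]

Now fix $0<s<t\le1$, and consider a configuration that forms $G$ at both times. In the plane, the hubs lie in a square of side $2s^{1/d}$. Two of them lie in the same quarter, so their planar distance is at most $qs^{1/d}$. This is less than $t^{1/d}$ for large $d$, because $q^d\to1$. Their Euclidean distance must therefore exceed $t^{1/d}$. This confines every leaf to a Euclidean ball of radius $\sqrt3/2$ around their midpoint. So such configurations have volume at most $c\,(2^4(\sqrt3/2)^m)^{d-2}$. As $(1.8/\sqrt3)^{400}>20^4$, this is $o(P_d(G))$.

Thus $\E N_{s,t}(G,G)=o(\rho_d)$. Since $\chi=0$, Lemma \ref{l:mom} gives $\Cov[A_{d,s},A_{d,t}]=o(\rho_d)$. By Theorem \ref{t:main}, any limit point in the Skorokhod topology would have independent Gaussian values at all but countably many times. Their variances would be bounded below on $[1/2,1]$. This contradicts right-continuity.
\end{proof}

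\begin{thebibliography}{99}
\bibitem{BMP} A. Baddeley, J. M{\o}ller, A. G. Pakes, Properties of residuals for spatial point processes, Ann. Inst. Statist. Math. 60 (2008).
\bibitem{Bec} W. Beckner, Inequalities in Fourier analysis, Ann. of Math. 102 (1975), 159--182.
\bibitem{BHRW} G. Bonnet, C. Hirsch, D. Rosen, D. Willhalm, Limit theory of sparse random geometric graphs in high dimensions, Stochastic Process. Appl. 163 (2023), 203--236; arXiv:2212.12268.
\bibitem{CRX} L. H. Y. Chen, A. R\"ollin, A. Xia, Palm theory, random measures and Stein couplings, Ann. Appl. Probab. 31 (2021); arXiv:2004.05026.
\bibitem{Die} R. Diestel, Graph Theory, 5th ed., Springer, 2017.
\bibitem{Dvo} A. Dvoretzky, Some results on convex bodies and Banach spaces, Proc. Internat. Sympos. Linear Spaces, Jerusalem, 1961, 123--160.
\bibitem{GL} J.-B. Gou\'er\'e, F. Lab\'ey, Percolation in the Boolean model with convex grains in high dimension, arXiv:2012.04370.
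\bibitem{Gry} J. Grygierek, Poisson and Gaussian fluctuations for the $\mathbf f$-vector of high-dimensional random simplicial complexes, arXiv:1911.01301.
\bibitem{GT} J. Grygierek, C. Th\"ale, Gaussian fluctuations for edge counts in high-dimensional random geometric graphs, arXiv:1612.03286.
\bibitem{Jan} S. Janson, The minimal spanning tree in a complete graph and a functional limit theorem for trees in a random graph, Random Structures Algorithms 7 (1995).
\bibitem{LNS} G. Last, F. Nestmann, M. Schulte, The random connection model and functions of edge-marked Poisson processes: second order properties and normal approximation, arXiv:1808.01203.
\bibitem{LP} G. Last, M. Penrose, Lectures on the Poisson Process, Cambridge University Press, 2018.
\bibitem{OT} T. Owada, A. Thomas, Limit theorems for process-level Betti numbers for sparse, critical, and Poisson regimes, arXiv:1809.05758.
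\bibitem{Pen96} M. Penrose, Continuum percolation and Euclidean minimal spanning trees in high dimensions, Ann. Appl. Probab. 6 (1996), 528--544.
\bibitem{Pen03} M. Penrose, Random Geometric Graphs, Oxford University Press, 2003.
\bibitem{Pit} B. Pittel, On tree census and the giant component in sparse random graphs, Random Structures Algorithms 1 (1990).
\end{thebibliography}

\end{document}
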